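\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kcl}{K_{\rm cl}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[From Levy-Lieb to Thomas-Fermi by wave packets]{From the Levy-Lieb to the Thomas-Fermi functional: a short proof by wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gottschling and Nam on the Gamma-convergence of the Levy-Lieb functional to the Thomas-Fermi functional. Both bounds on the kinetic energy come from one family of wave packets with a sharp cutoff in momentum. On a phase-space lattice these packets are orthonormal, and they form an explicit recovery sequence of Slater determinants. Neither spectral asymptotics nor a diagonal argument is needed.
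\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A state of $N$ fermions in $\R^d$ with $q\ge1$ spin states is a normalized function $\Psi_N\in L^2((\R^d\times\{1,\dots,q\})^N)$ that changes sign when two particles are exchanged. Its energy is the expectation of the Hamiltonian
$$
H_N=\sum_{i=1}^N\big(-h^2\Delta_{x_i}+V(x_i)\big)+\lambda\sum_{1\le i<j\le N}w(x_i-x_j),
$$
and we write $S_N$ for the set of states in the form domain of $H_N$. We are interested in the semiclassical mean-field limit
\begin{equation}\label{eq:limit}
N\to\infty,\qquad hN^{1/d}\to1,\qquad \lambda N\to1 .
\end{equation}

\subsection{Levy-Lieb and Thomas-Fermi density functionals}

The one-body density $\rho_{\Psi_N}$ is $N$ times the probability density of $x_1$ under $|\Psi_N|^2$. Minimizing the energy per particle at fixed density gives the Levy-Lieb functional \cite{Levy,Lieb83}
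$$
\cE_N(f)=\inf\big\{N^{-1}\langle\Psi_N,H_N\Psi_N\rangle:\ \Psi_N\in S_N,\ \rho_{\Psi_N}=Nf\big\},
$$
with $\inf\emptyset=+\infty$. Its classical counterpart is the Thomas-Fermi functional \cite{Thomas,Fermi}
$$
\cE^{\rm TF}(f)=\Kcl\int_{\R^d}f^{1+2/d}+\int_{\R^d}Vf+\frac12D(f,f).
$$
Here $B_R$ is the ball of radius $R$ centered at the origin, and
$$
\Kcl=\frac{d}{d+2}\,\frac{(2\pi)^2}{(q|B_1|)^{2/d}},\qquad
D(a,b)=\iint a(x)b(y)w(x-y)\,dx\,dy .
$$
We compare the two functionals on the set
$$
\cB=\Big\{0\le f\in L^1(\R^d)\cap L^{1+2/d}(\R^d):\ \int_{\R^d}f=1\Big\}.
$$

\subsection{Known results}

The following hypotheses are in force throughout.

\medskip
\noindent{\bf Conditions on potentials.} {\em The real functions $V$ and $w$ lie in $L^{p_1}(\R^d)+L^{p_2}(\R^d)$ for some $p_1,p_2\in[1+d/2,\infty)$, and
\begin{equation}\label{eq:decomp}
w=\int_0^\infty\chi_r*\chi_r\,dr
\end{equation}
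for a measurable family of even functions $\chi_r\ge0$.}
\medskip

These are the conditions of \cite{GN}, except that the $\chi_r$ need not be radial or satisfy an $L^p$ condition. They cover Coulomb potentials in $\R^3$ \cite{FL}. Under them, $S_N$ consists of the states in $H^1$. Three lines of earlier work are relevant.

\medskip
\noindent 1) For ground states of atoms and molecules, Thomas-Fermi theory was justified by Lieb and Simon \cite{LSimon}. Coherent states were brought to this problem by Lieb \cite{Lieb81} and Thirring \cite{Thirring}. General interactions were treated by Fournais, Lewin and Solovej \cite{FLS}.

\medskip
\noindent 2) Gottschling and Nam \cite{GN} proved that $\cE_N$ Gamma-converges to $\cE^{\rm TF}$, and deduced the convergence of ground state energies. Their kinetic lower bound follows by duality from Weyl's law for Schr\"odinger operators. For the upper bound they fill cubes with Dirichlet eigenfunctions. This requires the asymptotics of the eigenvalue sum in a cube, the strong $L^p$ asymptotics of the corresponding density, and a diagonal argument over the families of cubes. They note that coherent states do not readily produce a Slater determinant.

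\medskip
\noindent 3) At fixed density, there are kinetic bounds with a constant arbitrarily close to $\Kcl$ and an error term involving $\int|\nabla\sqrt f|^2$. Lower bounds are due to Nam \cite{Nam} and to Seiringer and Solovej \cite{SS}, and an upper bound to Lewin, Lieb and Seiringer \cite{LLS}; see also the review \cite{LLSreview}. They do not directly give the result of \cite{GN}: the error need not be small along a weakly convergent sequence, and the trial state of \cite{LLS} is mixed. We do not address the convergence at fixed density conjectured in \cite{GN}.

\subsection{Main result}

We give a simpler proof of the main theorem of \cite{GN}.

\begin{theorem}[Gamma-convergence to the Thomas-Fermi functional]\label{thm:main}
Let $d,q\ge1$. The following statements hold in the limit \eqref{eq:limit}.
\begin{itemize}
\item[(i)] {\rm(Lower bound)} If $f_N\in\cB$ and $f_N\wto f$ weakly in $L^{1+2/d}(\R^d)$, then
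$$\liminf_{N\to\infty}\cE_N(f_N)\ge\cE^{\rm TF}(f).$$
\item[(ii)] {\rm(Upper bound)} Given $f\in\cB$, there are Slater determinants $\Psi_N\in S_N$ such that $f_N=N^{-1}\rho_{\Psi_N}$ tends to $f$ strongly in $L^1(\R^d)\cap L^{1+2/d}(\R^d)$ and
$$\limsup_{N\to\infty}\cE_N(f_N)\le\cE^{\rm TF}(f).$$
\end{itemize}
\end{theorem}

The idea is to put the sharp cutoff in momentum instead of position. Plane waves restricted to a cube all have the same modulus, but their kinetic energy is infinite. Dirichlet eigenfunctions have finite energy, but their modulus oscillates and depends on the momentum. In one dimension, the functions
$$
\frac{\sin\pi(x-n)}{\pi(x-n)}\,e^{2\pi ikx},\qquad n,k\in\Z,
$$
have neither defect: they are orthonormal, their energy is finite, and their modulus does not depend on $k$. They decay slowly, but this is harmless here. They are also coherent states, so the same packets give the lower bound.

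This basis is classical in signal analysis \cite{Shannon}, \cite[Chapter 4]{Daubechies}, and sinc functions are a standard numerical basis in quantum chemistry \cite{CM,Jones}. Its use for the recovery sequence is the contribution of this note; we do not know of an earlier use for this purpose. The division of the particles among cubes is as in \cite{GN}. The kinetic lower bound is the coherent state argument of \cite{Lieb81,Thirring}, applied directly to the state. The potential terms are handled essentially as in \cite{GN}, where the lower bound on the interaction is based on an idea of Lieb, Solovej and Yngvason \cite{LSY}. We include all the proofs, and use only textbook analysis and the Pauli principle.

Section \ref{sec:kinetic} treats the kinetic energy, and Section \ref{sec:full} adds the potentials.

\section{Kinetic density functional}\label{sec:kinetic}

We start with the case $V=w=0$. Let $T(\Psi_N)=\sum_{i=1}^N\|\nabla_{x_i}\Psi_N\|_2^2$ and
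$$
\cK_N(f)=\inf\big\{N^{-1-2/d}\,T(\Psi_N):\ \Psi_N\in S_N,\ \rho_{\Psi_N}=Nf\big\}.
$$

\begin{theorem}[Gamma-convergence of the kinetic energy]\label{thm:kin}
Let $d,q\ge1$.
\begin{itemize}
\item[(i)] {\rm(Lower bound)} For $f_N$ and $f$ as in Theorem \ref{thm:main}(i),
$$\liminf_{N\to\infty}\cK_N(f_N)\ge\Kcl\int_{\R^d}f^{1+2/d}.$$
\item[(ii)] {\rm(Upper bound)} Given $f\in\cB$, there are Slater determinants $\Psi_N\in S_N$ such that $N^{-1}\rho_{\Psi_N}\to f$ strongly in $L^1(\R^d)\cap L^{1+2/d}(\R^d)$ and
$$\limsup_{N\to\infty}N^{-1-2/d}\,T(\Psi_N)\le\Kcl\int_{\R^d}f^{1+2/d}.$$
\end{itemize}
\end{theorem}

The constant $\Kcl$ enters both bounds through the identity
\begin{equation}\label{eq:ball}
q\int_{B_R}|2\pi p|^2\,dp=\Kcl\,(q|B_R|)^{1+2/d}.
\end{equation}
To define the wave packets, let $Q=[-\frac12,\frac12)^d$, $\ell=N^{-1/(2d)}$ and
\begin{gather*}
s(x)=\int_Qe^{2\pi i\xi\cdot x}\,d\xi=\prod_{\nu=1}^d\frac{\sin\pi x^\nu}{\pi x^\nu},\\
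g(x)=\ell^{-d/2}s(x/\ell),\qquad g_{y,p}(x)=g(x-y)\,e^{2\pi ip\cdot(x-y)}.
\end{gather*}
The function $g$ is real, even, bounded and normalized in $L^2$. With the convention $\widehat v(\xi)=\int v(x)e^{-2\pi i\xi\cdot x}dx$, we have
\begin{equation}\label{eq:fourier}
\widehat{g_{y,p}}(\xi)=\ell^{d/2}\,\1_{p+\ell^{-1}Q}(\xi)\,e^{-2\pi i\xi\cdot y}.
\end{equation}
Hence \emph{the $g_{y,p}$ with $y\in\ell\Z^d$ and $p\in\ell^{-1}\Z^d$ are orthonormal}: different $p$ give disjoint cubes in \eqref{eq:fourier}, and for fixed $p$ we get the Fourier basis of one cube. Moreover, the numbers $s(x-n)$, $n\in\Z^d$, are the Fourier coefficients of $\xi\mapsto e^{2\pi i\xi\cdot x}$ on $Q$. By Parseval's identity their squares sum to one, so
\begin{equation}\label{eq:unity}
\ell^d\sum_{y\in\ell\Z^d}g(x-y)^2=1\qquad\text{for all }x\in\R^d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kin}]
{\bf Lower bound.} Let $\Psi_N\in S_N$ have density $Nf_N$, and let $\gamma=\sum_j|v_j\rangle\langle v_j|$ be its one-body density matrix, summed over spin. Thus $\sum_j|v_j|^2=Nf_N$ and $\sum_j\|\nabla v_j\|_2^2=T(\Psi_N)$. The Pauli principle states that $0\le\gamma\le q$ \cite[Theorem 3.2]{LSei}. Therefore
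$$
0\le m(y,p):=\langle g_{y,p},\gamma\,g_{y,p}\rangle=\sum_j|\langle g_{y,p},v_j\rangle|^2\le q .
$$
Plancherel's theorem, applied once in $p$ and once in $y$, gives
$$
\int m(y,p)\,dp=N(f_N*g^2)(y),\qquad
\int m(y,p)\,dy=\sum_j\big(|\widehat{v_j}|^2*|\widehat g|^2\big)(p).
$$
For fixed $y$, choose $R$ with $q|B_R|=\int m(y,p)\,dp$. Integrating the inequality $(|p|^2-R^2)(m-q\1_{B_R})\ge0$ over $p$ and using \eqref{eq:ball}, we find
$$
\int|2\pi p|^2m(y,p)\,dp\ge\Kcl\big(N(f_N*g^2)(y)\big)^{1+2/d}.
$$
Now integrate over $y$. Since $|\widehat g|^2$ is an even probability density, second moments add under the convolution, and the left side becomes $T(\Psi_N)+N\|\nabla g\|_2^2$. As $\ell^{-2}N^{-2/d}=N^{-1/d}$, we obtain
\begin{equation}\label{eq:lower}
\cK_N(f_N)\ge\Kcl\int(f_N*g^2)^{1+2/d}-N^{-1/d}\|\nabla s\|_2^2 .
\end{equation}
Since $\ell\to0$, we have $U*g^2\to U$ in norm for every $U\in L^{1+d/2}$. Hence $\int U(f_N*g^2)=\int(U*g^2)f_N\to\int Uf$, that is, $f_N*g^2\wto f$ in $L^{1+2/d}$. The claim follows from \eqref{eq:lower} and the weak lower semicontinuity of the norm.

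\medskip
\noindent{\bf Upper bound. Step 1 (Positions).} List the points of $\ell\Z^d$ as $y_1,y_2,\dots$ and set $Q_j=y_j+\ell Q$. Define
$$
N_j=\lceil t_j\rceil-\lceil t_{j-1}\rceil,\qquad\text{where}\quad t_j=N\int_{Q_1\cup\dots\cup Q_j}f,\quad t_0=0 .
$$
The integers $N_j\ge0$ sum to $N$ and satisfy $|N_j-N\int_{Q_j}f|<1$. We claim that
\begin{equation}\label{eq:step}
\phi_N:=\sum_j\frac{N_j}{N\ell^d}\,\1_{Q_j}\to f\qquad\text{in }L^{1+2/d}.
\end{equation}
Indeed, let $\overline f$ be obtained by averaging $f$ over each $Q_j$. Then $\overline f\to f$ in $L^{1+2/d}$, because averaging is a contraction and the convergence is clear for functions in $C_c$. The difference $\phi_N-\overline f$ is bounded by $2$ in $L^1$ and by $(N\ell^d)^{-1}=N^{-1/2}$ in $L^\infty$, so it tends to zero in $L^{1+2/d}$.

\medskip
\noindent{\bf Step 2 (Momenta).} For each $j$ with $N_j\ge1$, choose $R$ with $q|B_R|=N_j$. At least $|B_R|$ of the unit cubes $k+Q$, $k\in\Z^d$, meet $B_R$, and these cubes lie in $B_{R+\sqrt d}$. We can therefore pick $N_j$ distinct pairs $(k,\sigma)\in\Z^d\times\{1,\dots,q\}$ with $k+Q\subset B_{R+\sqrt d}$. For each pair we occupy the orbital $g_{y_j,k/\ell}$ with spin $\sigma$. Altogether this gives $N$ orthonormal orbitals in $H^1$. Let $\Psi_N$ be their Slater determinant.

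By \eqref{eq:fourier}, the kinetic energy of $g_{y_j,k/\ell}$ is $\ell^{-2}\int_{k+Q}|2\pi p|^2dp$. By \eqref{eq:ball}, the orbitals centered at $y_j$ thus contribute at most
$$
\frac q{\ell^2}\int_{B_{R+\sqrt d}}|2\pi p|^2dp=\frac{\Kcl}{\ell^2}\big(N_j^{1/d}+c\big)^{d+2}\le\frac{\Kcl}{\ell^2}\Big((1+\eps)N_j^{1+2/d}+C_\eps\Big)
$$
for any $\eps>0$. Here $c=\sqrt d\,(q|B_1|)^{1/d}$, and $C_\eps$ depends only on $\eps,d,q$. Summing over the at most $N$ indices with $N_j\ge1$ yields
$$
N^{-1-2/d}\,T(\Psi_N)\le\Kcl\Big((1+\eps)\int\phi_N^{1+2/d}+C_\eps N^{-1/d}\Big).
$$
The energy bound follows from \eqref{eq:step}, since $\eps$ is arbitrary.

\medskip
\noindent{\bf Step 3 (Density).} All the orbitals centered at $y_j$ have the same modulus, so $f_N:=N^{-1}\rho_{\Psi_N}$ equals $\sum_j(N_j/N)\,g(\cdot-y_j)^2$. By \eqref{eq:unity},
$$
f_N(x)-f(x)=\sum_j\int_{Q_j}g(x-y_j)^2\big(\phi_N(y)-f(x)\big)\,dy .
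$$
For $y\in Q_j$ we have $g(x-y_j)^2\le\ell^{-d}G((x-y)/\ell)$, where $G(t)=\sup_{t+Q}s^2$. The function $G$ is integrable because $s(x)^2\le\prod_\nu\min(1,|x^\nu|^{-2})$. Minkowski's inequality now gives
$$
\|f_N-f\|_{1+2/d}\le\int G(t)\,\|\phi_N(\cdot-\ell t)-f\|_{1+2/d}\,dt .
$$
This tends to zero by \eqref{eq:step}, the continuity of translations and dominated convergence. Finally, $f_N$ and $f$ have the same integral, so $\|f_N-f\|_1=2\int(f-f_N)_+$. This also tends to zero, since the integrand is at most $f$ and tends to zero in measure.
\end{proof}

\section{Full density functional}\label{sec:full}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\langle\cdot\rangle$ for the expectation in a state $\Psi_N\in S_N$ with density $Nf_N$, and put $W_N=N^{-2}\langle\sum_{i\ne j}w(x_i-x_j)\rangle$. Then
\begin{equation}\label{eq:energy}
N^{-1}\langle H_N\rangle=(hN^{1/d})^2\,\frac{T(\Psi_N)}{N^{1+2/d}}+\int Vf_N+\frac{\lambda N}2\,W_N .
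\end{equation}
The first term is covered by Theorem \ref{thm:kin}.

For the second term, note that in both (i) and (ii) we have $f_N\wto f$ in $L^{1+2/d}$, and hence $f\ge0$ and $\int f\le1$. For any $\eps>0$, cutting the two summands of $V$ at height $\eps/2$ writes $V$ as a function in $L^{1+d/2}$ plus a function bounded by $\eps$. Thus $\limsup|\int V(f_N-f)|\le2\eps$, and so $\int Vf_N\to\int Vf$. It remains to compare $W_N$ with $D(f,f)$.

\medskip
\noindent{\bf Lower bound.} We discard the indices with $\cE_N(f_N)=+\infty$. For the others we take $\Psi_N$ with density $Nf_N$ and $N^{-1}\langle H_N\rangle\le\cE_N(f_N)+N^{-1}$. For measurable $a\ge0$, set $I_N(a)=N^{-2}\langle\sum_{i\ne j}a(x_i)a(x_j)\rangle$. If $0\le b\le a$ and $b$ is bounded with bounded support, then by the Cauchy-Schwarz inequality
$$
I_N(a)\ge I_N(b)=\Big\langle\Big(\frac1N\sum_ib(x_i)\Big)^2\Big\rangle-\frac1N\int b^2f_N\ge\Big(\int bf_N\Big)^2-\frac{\|b\|_\infty^2}N .
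$$
Letting $N\to\infty$ and then $b\uparrow a$, we get $\liminf I_N(a)\ge(\int af)^2$. By \eqref{eq:decomp},
$$
w(x-y)=\int_0^\infty\!\!\int a_{r,z}(x)\,a_{r,z}(y)\,dz\,dr,\qquad a_{r,z}=\chi_r(\cdot-z).
$$
Hence Tonelli's theorem and Fatou's lemma give
\begin{align*}
\liminf_{N\to\infty}W_N&=\liminf_{N\to\infty}\int_0^\infty\!\!\int I_N(a_{r,z})\,dz\,dr\\
&\ge\int_0^\infty\!\!\int\Big(\int a_{r,z}f\Big)^2dz\,dr=D(f,f).
\end{align*}
Together with \eqref{eq:energy} and Theorem \ref{thm:kin}(i), this proves (i).

\medskip
\noindent{\bf Upper bound.} Take the Slater determinants of Theorem \ref{thm:kin}(ii), with orbitals $u_1,\dots,u_N$. Since $w\ge0$,
\begin{align*}
W_N&=D(f_N,f_N)-\frac1{N^2}\sum_{\sigma,\tau}\iint\Big|\sum_ju_j(x,\sigma)\overline{u_j(y,\tau)}\Big|^2w(x-y)\,dx\,dy\\
&\le D(f_N,f_N).
\end{align*}
Like $V$, the function $w$ lies in $L^{1+d/2}+L^\infty$, so H\"older's inequality gives
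$$|D(a,b)|\le C\|a\|_1\big(\|b\|_1+\|b\|_{1+2/d}\big).$$
The strong convergence of $f_N$ therefore implies $D(f_N,f_N)\to D(f,f)$. By \eqref{eq:energy} and Theorem \ref{thm:kin}(ii),
$$
\limsup_{N\to\infty}\cE_N(f_N)\le\limsup_{N\to\infty}N^{-1}\langle H_N\rangle\le\cE^{\rm TF}(f),
$$
which proves (ii).
\end{proof}

\end{document}
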